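\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathrm{E}}
\newcommand{\LF}{\mathit{LF}}
\newcommand{\WDF}{\mathit{WDF}}

\title{Static Binary Search Trees with Lazy Finger: A Proof with a Ruler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bose, Dou\"{i}eb, Iacono and Langerman proved that the runtime of the best static binary search tree with lazy finger is within a constant factor of the weighted dynamic finger bound for the best weights. The harder direction, from weights to a tree, rests on Seidel and Aragon's analysis of weighted treaps. We give a short self-contained proof that does without treaps. The weights are laid end to end on a binary ruler at a random offset, and each key is ranked by the tallest mark it covers. The distance between two keys is then controlled by the tallest mark between them, and the only probabilistic calculation is one geometric series.
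\end{abstract}

\section{Introduction}

\subsection{Static trees}

Fix a binary search tree (BST) on the keys $1,\ldots,n$, and allow no rotations. With a \emph{root finger}, each search walks down from the root. With a \emph{lazy finger}, the pointer stays on the key it last found and walks from there to the next one. The best root finger tree is described by the entropy of the searches. The best lazy finger tree is described by the weighted dynamic finger bound; this is the main theorem of Bose, Dou\"{i}eb, Iacono and Langerman~\cite{BDIL}, and it is the theorem we reprove.

\subsection{Notation and definitions}

For a BST $T$, let $d_T(i)$ be the depth of key $i$, the root having depth zero, and let $r(T,i,j)$ be the number of edges on the path from $i$ to $j$. This path passes through the least common ancestor (LCA) of $i$ and $j$. In key order the LCA lies between $i$ and $j$, and its subtree contains every key between $i$ and $j$. Throughout, ``between'' includes the endpoints, and $\lg$ is the logarithm in base 2.

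The optimal lazy finger runtime of a search sequence $X=x_1,\ldots,x_m$ is
$$\LF(X)=\min_T\sum_{t=1}^m r(T,x_{t-1},x_t),\qquad\text{where $x_0$ is the root of $T$.}$$
For positive weights $W=w_1,\ldots,w_n$, let $w[i,j]$ be the total weight of the keys between $i$ and $j$, and put
$$\delta_W(i,j)=\lg\frac{w[i,j]}{\min(w_i,w_j)},\qquad
\WDF(X)=\inf_W\sum_{t=2}^m\delta_W(x_{t-1},x_t).$$
We write an infimum because the best weights may be only a limit. As in~\cite{CGKMS}, the weighted sum starts at $t=2$, since without a tree there is no root $x_0$. Section~\ref{s:main} shows that keeping a term for $t=1$ does not affect the result.

\subsection{History of the equivalence}

The proof in~\cite{BDIL} converts weights to a tree and a tree to weights. For the first conversion it quotes a theorem of Seidel and Aragon~\cite{SA}: in a weighted treap, the expected distance between $i$ and $j$ is $O(\delta_W(i,j))$. Nearly all of the work is inside that theorem. One finds, for every key $k$, the probabilities that $k$ is an ancestor of $i$, of $j$, and of both. The formulas depend on whether $k$ is to the left of, between, or to the right of $i$ and $j$. One then bounds the resulting sums of weight ratios by logarithms, using a cancellation for the keys on the outside.

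Later treatments keep this route. Iacono and Langerman~\cite{IL} invoke the equivalence to obtain the weighted dynamic finger bound for the online algorithm Greedy. Chalermsook, Goswami, Kozma, Mehlhorn and Saranurak~\cite{CGKMS} apply the two conversions to other bounds. They too quote Seidel and Aragon for distances, and offer a deterministic construction when only depths are needed. We know of no earlier proof of the equivalence that avoids treaps.

\subsection{Our results}

We prove, from first principles, that for every $n$ and every $X$,
$$\tfrac13\,\WDF(X)\le \LF(X)\le 16\,\WDF(X).$$
The simplification is in Section~\ref{s:tree}. There the keys receive integer heights that \emph{strictly} increase toward the root. The length of a path is therefore at most the height climbed plus the height descended, and we never need to know which keys are on it. Ancestor probabilities, the cases on the position of $k$, and sums over keys all disappear. What remains is to estimate a single number, the greatest height between $i$ and $j$.

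Section~\ref{s:weights} gives the easy converse, and Section~\ref{s:main} concludes. Section~\ref{s:leading}, which the theorem does not need, notes that the same argument determines the leading constant.

The ingredients are old. Building a search tree from the dyadic points among the prefix sums of the weights is the idea of Gilbert--Moore codes~\cite{GM} and of Mehlhorn's bisection method~\cite{M}, where it bounds depths. Turning heights into a tree is Vuillemin's Cartesian tree~\cite{V}. Shifting a dyadic grid at random is a standard device, as in Arora~\cite{A}; for unweighted search trees, Derryberry~\cite{D} used a random shift of block boundaries (see also the account in~\cite{CQW}). Our observation is that bisection with a random shift bounds weighted distances as well as depths. The converse in Section~\ref{s:weights} is not new.

\section{Weights and a ruler give a tree}\label{s:tree}

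Picture a ruler with a mark at every positive integer $z$, whose \emph{height} is the number of times 2 divides $z$. The marks of height at least $h$ are the multiples of $2^h$.

\begin{lemma}\label{l:tree}
For any positive weights $W$ there is a random BST $T$ such that, for all $i,j$,
\begin{equation}\label{e:tree}
\E\,r(T,i,j)\le \lg\frac{w[i,j]}{w_i}+\lg\frac{w[i,j]}{w_j}+6 .
\end{equation}
In particular, $\E\,r(T,i,j)\le 8\,\delta_W(i,j)$.
\end{lemma}

\begin{proof}
Scale the weights so that all are at least 1. Take an integer $K$ with $2^K\ge w[1,n]$, and choose a real $s$ uniformly from $[0,2^K)$. Key $k$ covers the segment
$$(\,s+w_1+\cdots+w_{k-1},\ \ s+w_1+\cdots+w_k\,]$$
of the ruler. Its height $h_k$ is that of the tallest mark it covers. The segment has length $w_k$, so it contains a multiple of $2^{\lfloor\lg w_k\rfloor}$, and thus
\begin{equation}\label{e:low}
h_k>\lg w_k-1 .
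\end{equation}

Build $T$ by making a highest key the root and recursing on both sides. Every parent is strictly higher than its child. Indeed, if both had height $h$, they would cover two different odd multiples of $2^h$. Between these lies a multiple of $2^{h+1}$, and the key covering it would be in the parent's subtree and higher than the parent, which is impossible.

Now fix $i$ and $j$, and let $H$ be the greatest height of a key between them. Their LCA has height at most $H$, and each step up toward it gains at least 1, so
\begin{equation}\label{e:path}
r(T,i,j)\le (H-h_i)+(H-h_j).
\end{equation}

The keys between $i$ and $j$ together cover a segment of length $L=w[i,j]$, and $H\ge h$ exactly when this segment contains a multiple of $2^h$. For $h\le K$ this has probability $\min(1,L/2^h)$, because $s$ is uniform modulo $2^h$. For $h>K$ it cannot happen, because the segment lies in $(0,2^{K+1})$. With $\ell=\lfloor\lg L\rfloor$ we get
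\begin{equation}\label{e:high}
\E\,H=\sum_{h\ge1}\Pr[H\ge h]\le \ell+\sum_{h>\ell}\frac{L}{2^h}=\ell+\frac{L}{2^\ell}<\lg L+2 .
\end{equation}
Substituting \eqref{e:low} and \eqref{e:high} into \eqref{e:path} gives \eqref{e:tree}.

If $i\ne j$, then $w[i,j]\ge2\min(w_i,w_j)$, so $\delta_W(i,j)\ge1$ and the right side of \eqref{e:tree} is at most $8\,\delta_W(i,j)$. If $i=j$, then $r(T,i,j)=\delta_W(i,j)=0$.
\end{proof}

Summing the lemma pays for every search but the first, which starts at the root. The first is paid for by choosing a root that the finger has to visit anyway.

\begin{corollary}\label{c:tree}
For any $X$ and any positive weights $W$,
$$\LF(X)\le 16\sum_{t=2}^m\delta_W(x_{t-1},x_t).$$
\end{corollary}

\begin{proof}
Let $p$ and $q$ be the smallest and largest keys in $X$, and apply Lemma~\ref{l:tree} to the keys $p,\ldots,q$. By linearity of expectation, some outcome $T$ satisfies
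$$S:=\sum_{t=2}^m r(T,x_{t-1},x_t)\le 8\sum_{t=2}^m\delta_W(x_{t-1},x_t).$$
Attach the keys below $p$ as a left subtree of $p$, and the keys above $q$ as a right subtree of $q$. The root is the LCA of $p$ and $q$. The walk of length $S$ through $x_1,\ldots,x_m$ visits both $p$ and $q$, so it visits the root. Hence $d_T(x_1)\le S$, and $\LF(X)\le2S$.
\end{proof}

\section{Depths give weights}\label{s:weights}

The weights below are those of~\cite{BDIL}, and the estimate on the weight of a subtree is recorded as folklore in~\cite{CGKMS}.\footnote{The corresponding lemma in the April 2013 preprint of~\cite{BDIL} has its inequality in the direction opposite to the one required. Lemma~\ref{l:weights} is the required direction.}

\begin{lemma}\label{l:weights}
For any BST $T$, the weights $w_k=4^{-d_T(k)}$ satisfy $\delta_W(i,j)\le 3\,r(T,i,j)$ for all $i,j$.
\end{lemma}

\begin{proof}
Both sides are zero if $i=j$, so let $r=r(T,i,j)\ge1$, and let $a$ be the LCA of $i$ and $j$. The subtree of $a$ contains all keys between $i$ and $j$, and has at most $2^d$ nodes $d$ levels below $a$. Thus
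$$w[i,j]\le w_a\sum_{d\ge0}2^d4^{-d}=2w_a .$$
Both $i$ and $j$ are at most $r$ levels below $a$, so $\min(w_i,w_j)\ge4^{-r}w_a$. Therefore $\delta_W(i,j)\le1+2r\le3r$.
\end{proof}

\section{Proof of main theorem}\label{s:main}

\begin{theorem}[Bose, Dou\"{i}eb, Iacono and Langerman~\cite{BDIL}]\label{t:main}
For every search sequence $X$, $\LF(X)=\Theta(\WDF(X))$. More precisely,
$$\tfrac13\,\WDF(X)\le \LF(X)\le 16\,\WDF(X).$$
\end{theorem}

\begin{proof}
For the left inequality, apply Lemma~\ref{l:weights} to an optimal tree and sum over the searches. For the right inequality, take the infimum over $W$ in Corollary~\ref{c:tree}.
\end{proof}

In~\cite{BDIL} the weighted sum also has a term $\delta_W(x_0,x_1)$, with $x_0$ the root. The same inequalities hold if we include this term for the root of an optimal tree. The right one survives because the term is nonnegative, and the left one because Lemma~\ref{l:weights} applies to the pair $x_0,x_1$ like any other. If instead $x_0$ is a prescribed starting key on both sides, the equivalence follows by summing Lemmas~\ref{l:tree} and~\ref{l:weights} over $t=1,\ldots,m$.

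\section{The leading constant}\label{s:leading}

Each logarithm in \eqref{e:tree} has coefficient 1. So if a search is charged for its two endpoints separately, the constant factors in Theorem~\ref{t:main} shrink to a lower-order term. For $m\ge2$, define the averages
$$A=\frac1{m-1}\min_T\sum_{t=2}^m r(T,x_{t-1},x_t),\qquad
B=\frac1{m-1}\inf_W\sum_{t=2}^m\left(\lg\frac{w[x_{t-1},x_t]}{w_{x_{t-1}}}+\lg\frac{w[x_{t-1},x_t]}{w_{x_t}}\right).$$

\begin{theorem}
$A-6\le B\le A+2\lg(A+1)+3$.
\end{theorem}

\begin{proof}
The left inequality follows by summing \eqref{e:tree}. For the right one, let $T$ attain $A$, put $\epsilon=1/(A+1)$, and let $w_k=2^{-(1+\epsilon)d_T(k)}$. Since $0<\epsilon\le1$, concavity gives $1-2^{-\epsilon}\ge\epsilon/2$. If $a$ is the LCA of $i$ and $j$, then as in Lemma~\ref{l:weights},
$$w[i,j]\le w_a\sum_{d\ge0}2^{-\epsilon d}\le \frac{2w_a}{\epsilon},
\qquad\text{so}\qquad
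\lg\frac{w[i,j]}{w_i}+\lg\frac{w[i,j]}{w_j}\le(1+\epsilon)\,r(T,i,j)+2\lg\frac2\epsilon .$$
Averaging over the searches gives $B\le A+\epsilon A+2+2\lg(A+1)$, and $\epsilon A<1$.
\end{proof}

\end{document}
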